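\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}[section]
\newtheorem{lem}[mth]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfL}{\mathbf L}
\newcommand{\calH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[Mittag-Leffler universality by Cauchy's formula]{The random normal matrix model near a point charge: universality by Cauchy's formula}
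\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ameur, Kang and Seo that Mittag-Leffler fields are the universal scaling limits at a point charge inserted in the bulk of a determinantal Coulomb gas. The proof uses Frostman's inequalities, the powers of one fixed polynomial, and Cauchy's formula. It needs no assumption on the topology or the boundary of the droplet. As applications, we recover their central limit theorem for the logarithm of the characteristic polynomial, and we extend universality to singularities without rotational symmetry.
\end{abstract}

\maketitle

\section{Introduction and main results}

A point charge placed inside a planar Coulomb gas changes the statistics of the particles close to it. In the determinantal case, Ameur, Kang and Seo \cite{AKS} showed that the resulting microscopic field is given by a Mittag-Leffler function, provided that the external potential is radially symmetric up to a harmonic polynomial. They used this to prove a central limit theorem for the logarithmic potential of the gas at the position of the charge.

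Their proof extracts subsequential limits of the correlation kernel, derives Ward's equation for these limits, and classifies the symmetric solutions using a priori estimates from \cite{AS}. Symmetry of the limits is then deduced from the asymptotic expansion of planar orthogonal polynomials due to Hedenmalm and Wennman \cite{HW}. This last step requires a connected droplet with regular outer boundary.

In this note we replace all of these steps by an elementary approximation lemma. The proof of the universality theorem is contained in Sections \ref{sec2} and \ref{sec3}. It uses no Ward identities, compactness of kernels, orthogonal polynomial asymptotics or $\bar\partial$-estimates.

\subsubsection*{General notation}
We write $D(a;r)$ for the open disk with center $a$ and radius $r$, and put $\C^*=\C\setminus\{0\}$, $dA=\frac1\pi dxdy$ and $\Delta=\partial\bar\partial$. The space of holomorphic polynomials of degree less than $n$ is $\Pol(n)$. By a \textit{cocycle} we mean a function $g(z)\overline{g(w)}$ with $g$ continuous and $|g|=1$. The letters $C,\alpha$ denote positive constants which are independent of $n$ and may change from line to line. The integer $n$ is always taken sufficiently large.

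\subsection{The Random Normal Matrix model}\label{setup}
Let $Q:\C\to\R\cup\{+\infty\}$ be lower semicontinuous and finite on a set of positive area, with
\begin{equation}\label{growth}
\liminf_{\zeta\to\infty}\frac{Q(\zeta)}{\log|\zeta|}>2.
\end{equation}
The \textit{equilibrium measure} $\sigma$ is the probability measure which minimizes
$$\iint\log\frac1{|\zeta-\eta|}\,d\mu(\zeta)d\mu(\eta)+\int Q\,d\mu.$$
Its support $S$ is compact and is called the \textit{droplet}. The only result we need from potential theory is Frostman's inequalities \cite[Theorem I.1.3]{ST}: for some constant $\gamma$, the function $\check Q(\zeta)=\gamma+2\int\log|\zeta-\eta|\,d\sigma(\eta)$ satisfies
\begin{equation}\label{frost}
\check Q\le Q\quad\text{a.e. in }\C,\qquad\qquad \check Q\ge Q\quad\text{everywhere on }S.
\end{equation}

We assume the following throughout.
\begin{itemize}
\item[(A1)] $\sigma$ has a density in $L^p(dA)$ for some $p>1$, and $0\in\Int S$.
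\item[(A2)] $Q=W+2\re H$, where $H$ is a holomorphic polynomial and
$$W(\zeta)=(1+o(1))\,Q_0(\zeta),\qquad(\zeta\to0).$$
Here $Q_0$ is continuous, positive on $\C^*$, and homogeneous of degree $2\lambda>0$.
\end{itemize}
Both conditions hold in the setting of \cite[Section 1.1]{AKS}. There $\sigma$ has the density $\Delta Q\cdot\1_S$, which is bounded away from the origin and is $O(|\zeta|^{2\lambda-2})$ near it, while (A2) is a weak form of the ``canonical decomposition''.

Fix a charge $c>-1$ and put $V_n=Q-\frac{2c}n\log|\zeta|$. We study the random system $\{\zeta_j\}_1^n$ with law
\begin{equation}\label{law}
\frac1{Z_n}\prod_{j<k}|\zeta_j-\zeta_k|^2\prod_{j=1}^ne^{-nV_n(\zeta_j)}\,dA(\zeta_j).
\end{equation}
This process is determinantal \cite[Section IV.7.2]{ST}. Its correlation kernel is
$$\bfK_n(\zeta,\eta)=\mathbf k_n(\zeta,\eta)e^{-nV_n(\zeta)/2-nV_n(\eta)/2},$$
where $\mathbf k_n$ is the reproducing kernel of $\Pol(n)\subset L^2(e^{-nV_n}dA)$. We magnify about the origin by $z_j=\zeta_j/r_n$, where $r_n=n^{-1/2\lambda}$. The system $\{z_j\}_1^n$ has the kernel $K_n(z,w)=r_n^2\bfK_n(r_nz,r_nw)$.

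Finally, put $V_0=Q_0-2c\log|z|$ and $d\mu_0=e^{-V_0}dA$. Let $L_0$ be the reproducing kernel of the space $L^2_a(\mu_0)$ of entire functions in $L^2(\mu_0)$, and set
$$K(z,w)=L_0(z,w)e^{-V_0(z)/2-V_0(w)/2}.$$

\begin{ex}
If $Q_0=\tau_0|z|^{2\lambda}$, the monomials are an orthogonal basis of $L^2_a(\mu_0)$, with squared norms
\begin{equation}\label{mom}
m_j=\int_\C|z|^{2j+2c}e^{-\tau_0|z|^{2\lambda}}\,dA=\lambda^{-1}\tau_0^{-(j+c+1)/\lambda}\,\Gamma\big(\tfrac{j+c+1}\lambda\big).
\end{equation}
In terms of the Mittag-Leffler function $E_{a,b}(t)=\sum_{j\ge0}t^j/\Gamma(aj+b)$, this gives
\begin{equation}\label{ml}
L_0(z,w)=\sum_{j=0}^\infty\frac{(z\bar w)^j}{m_j}=\lambda\tau_0^{(1+c)/\lambda}E_{1/\lambda,(1+c)/\lambda}(\tau_0^{1/\lambda}z\bar w).
\end{equation}
\end{ex}

\subsection{Main results}
The first result is \cite[Theorem 1.1]{AKS}, without its hypotheses on the shape of the droplet.

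\begin{mth}\label{main}
Suppose that $W$ is radially symmetric near $0$, so that $Q_0=\tau_0|z|^{2\lambda}$ and $L_0$ is the Mittag-Leffler kernel \eqref{ml}. Then there are cocycles $\omega_n$ such that
\begin{equation}\label{conv}
|zw|^{-c}\big(\omega_n(z,w)K_n(z,w)-K(z,w)\big)\to0
\end{equation}
uniformly on bounded subsets of $(\C^*)^2$. The processes $\{z_j\}_1^n$ converge to the unique determinantal point field with kernel $K$, both in law and in the sense that all correlation functions converge in $L^1_{\mathrm{loc}}$.
\end{mth}

\begin{rem}
In \cite{AKS} one has $Q=Q_r+P$, with $Q_r$ radial and $P$ a harmonic polynomial. This is the case $W=Q_r-Q_r(0)$, $2\re H=P+Q_r(0)$. Averaging the canonical decomposition over circles shows that this $W$ satisfies (A2).
\end{rem}

The second result is \cite[Theorem 1.2]{AKS}, again for droplets of any shape. It concerns \textit{algebraic} potentials: $Q=|\zeta|^{2\lambda}+2\re H$ on a compact set $\Sigma$ with $S\subset\Int\Sigma$, and $Q=+\infty$ off $\Sigma$. Write $\tr_nf=\sum_1^nf(\zeta_j)$ and $\ell(\zeta)=\log|\zeta|$.

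\begin{mth}\label{clt}
If $Q$ is algebraic and $0\in\Int S$, then
$$X_n=\tfrac2{\sqrt{\log n}}(\tr_n\ell-\bfE_n\tr_n\ell)$$
converges in law to the centered normal distribution of variance $1/\lambda$.
\end{mth}

For the Ginibre ensemble this goes back to Webb and Wong \cite{WW}. Much finer asymptotics, of Fisher--Hartwig type, are the subject of \cite{BDHK}.

\subsection{Outline of the strategy; further results}
It is convenient to move $H$ from the weight into the functions. Put
$$d\mu_n=|\zeta|^{2c}e^{-nW}dA,\qquad\calH_n=\{pe^{-nH};\ p\in\Pol(n)\}\subset L^2(\mu_n).$$
The reproducing kernel of $\calH_n$ is $\bfL_n(\zeta,\eta)=\mathbf k_n(\zeta,\eta)e^{-nH(\zeta)-n\overline{H(\eta)}}$, and
\begin{equation}\label{gauge}
\bfK_n(\zeta,\eta)=\bfL_n(\zeta,\eta)\,|\zeta\eta|^ce^{-nW(\zeta)/2-nW(\eta)/2}\,e^{in\im(H(\zeta)-H(\eta))}.
\end{equation}

Fix a small disk $D=D(0;r)$, independent of $n$. If $W$ is radial there, the Bergman kernel of $D$ with respect to $\mu_n$ is explicit. It equals $\Phi_n(\zeta\bar\eta)$, where
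\begin{equation}\label{phi}
\Phi_n(t)=\sum_{j=0}^\infty\frac{t^j}{m_{n,j}},\qquad m_{n,j}=\int_D|\zeta|^{2j}\,d\mu_n.
\end{equation}
Since $W>0$ on $\partial D$, a holomorphic function of moderate size is exponentially small on $\partial D$ relative to the weight. We show that such a function, cut off outside $D$, lies exponentially close to $\calH_n$. This gives the following estimate, from which both main results follow.

\begin{mth}\label{local}
Suppose that $W$ is radially symmetric near $0$. For each sufficiently small $r>0$ there are $\rho,\alpha,C>0$ such that
$$|\bfL_n(\zeta,\eta)-\Phi_n(\zeta\bar\eta)|\le Ce^{-\alpha n},\qquad\zeta,\eta\in D(0;\rho).$$
The estimate is uniform for $c$ in compact subsets of $(-1,\infty)$.
\end{mth}

The approximation lemma does not use symmetry, and so it gives more.

\begin{mth}\label{general}
Under \textup{(A1)} and \textup{(A2)} alone, the conclusions of Theorem \ref{main} hold, with $L_0$ the reproducing kernel of $L^2_a(\mu_0)$.
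\end{mth}

For comparison, \cite[Theorems 1.3 and 1.6]{AKS} show in this situation that subsequential limits are dominated by $L_0$, with equality if both $Q_0$ and the limit are rotationally symmetric. An analogous limit for $c=0$ on compact Riemann surfaces is due to Marinescu and Savale \cite{MS}.

\subsection{Earlier work and plan of the paper}
Comparing a global kernel with a local one is the idea of Tian's peak sections \cite{T}. It is used for the normal matrix model in \cite{AHM,AS,B1}, and Berman \cite{B2} obtains exponentially small errors by it on surfaces of constant curvature. In those works the local function is made global by H\"ormander's $\bar\partial$-estimate. We use instead a device from classical approximation theory: discretize a measure and apply Cauchy's formula. See Walsh \cite{Wa} and, for varying weights, Pritsker and Varga \cite{PV}. Closest in spirit is the work of Cronvall and Wennman \cite{CW} on edge universality, which also avoids orthogonal polynomials and builds trial functions by discretizing a Riesz mass. In the bulk, a very crude discretization turns out to be enough.

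In Section \ref{sec2} we prove the approximation lemma, and in Section \ref{sec3} we deduce Theorems \ref{local} and \ref{main}. Sections \ref{sec4} and \ref{sec5} prove Theorems \ref{clt} and \ref{general}; they are not needed for Theorem \ref{main}.

\section{Approximation by weighted polynomials}\label{sec2}

In this section $D=D(0;r)$ is any disk with $\partial D\subset S$. We begin with a weighted relative of Hilbert's lemniscate theorem.

\begin{lem}\label{poly}
Let $h$ be a continuous function on $\partial D$ with $h<Q$. There is a polynomial $g$, of some degree $N\ge1$, such that
$$|g|^2\le e^{NQ}\quad\text{a.e. in }\C,\qquad\qquad|g|^2>e^{Nh}\quad\text{on }\partial D.$$
\end{lem}

\begin{proof}
For a probability measure $\mu$ on $S$ and $0\le\delta\le1$, put
$$U^\mu_\delta(\zeta)=\gamma+2\int\log\max(|\zeta-\eta|,\delta)\,d\mu(\eta).$$
Then $\check Q=U_0^\sigma$, and this function is continuous by (A1) and H\"older's inequality. By \eqref{frost} we can therefore fix $\eps>0$ with $h+6\eps<\check Q$ on $\partial D$.

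We make three approximations, each uniform on $\C$. It suffices to check them on compact sets, since $U^\mu_\delta(\zeta)=\gamma+2\log|\zeta|+O(1/|\zeta|)$ at infinity, uniformly in $\mu$ and $\delta$.
\begin{itemize}
\item[(i)] Remove from $\sigma$ the mass in a thin open annulus containing $\partial D$, and normalize to get a probability measure $\nu$. The density changes arbitrarily little in $L^p$, so by H\"older's inequality we can arrange that $|U_0^\nu-U_0^\sigma|<\eps$.
\item[(ii)] By H\"older's inequality again, $|U^\nu_\delta-U^\nu_0|<\eps$ for some $\delta$ with $0<\delta<\dist(\partial D,\supp\nu)$.
\item[(iii)] The measure $\nu$ is a weak limit of uniform distributions $\mu$ on finite lists of points $\eta_1,\dots,\eta_N\in\supp\nu$. The kernel of $U_\delta$ is Lipschitz, so $|U^\mu_\delta-U^\nu_\delta|<\eps$ for one such $\mu$.
\end{itemize}
Thus $|U^\mu_\delta-\check Q|<3\eps$. Moreover $U_0^\mu\le U^\mu_\delta$, with equality on $\partial D$. Take
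$$g(\zeta)=e^{N(\gamma-3\eps)/2}\prod_{j=1}^N(\zeta-\eta_j).$$
Then $\frac1N\log|g|^2=U_0^\mu-3\eps$. This is at most $\check Q$ everywhere, hence at most $Q$ a.e., and on $\partial D$ it exceeds $\check Q-6\eps>h$.
\end{proof}

We can now prove the approximation lemma. Norms and distances are those of $L^2(\mu_n)$.

\begin{lem}\label{approx}
Let $h$ be continuous on $D(0;2r)$, with $h<W$ on $\partial D$. There are $C,\alpha>0$ such that every holomorphic function $f$ on $D(0;2r)$ with $|f|^2\le e^{nh}$ satisfies
$$\dist(\1_Df,\calH_n)\le Ce^{-\alpha n}.$$
The estimate is uniform for $c$ in compact subsets of $(-1,\infty)$.
\end{lem}

\begin{proof}
Let $g$ be given by Lemma \ref{poly} for the function $h+2\re H$. By continuity there are $\alpha>0$ and an annulus $A=\{a\le|\zeta|\le b\}$, with $0<a<r<b<2r$, on which $|ge^{-NH}|^2\ge e^{N(h+2\alpha)}$.

By \eqref{growth} there is $n_0\ge1$ such that $\int|\zeta|^{2c}e^{-mQ}dA<\infty$ for all $m\ge n_0$. Write $n=kN+m$ with $n_0\le m<n_0+N$, and put
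$$q=g^ke^{-nH}.$$
As $m$ takes only finitely many values, the two properties of $g$ give
\begin{equation}\label{two}
\|q\|^2\le\int_\C|\zeta|^{2c}e^{-mQ}\,dA\le C,\qquad\qquad|f/q|\le Ce^{-\alpha n}\quad\text{on }A.
\end{equation}
This is the only place where $c$ enters, and the bound is locally uniform in $c$.

By Cauchy's formula, $f/q=u+v$ in the interior of $A$, where
\begin{align*}
u(\zeta)&=\frac1{2\pi i}\int_{|\eta|=b}\frac{f(\eta)}{q(\eta)}\frac{d\eta}{\eta-\zeta},&&(|\zeta|<b),\\
v(\zeta)&=\frac1{2\pi i}\int_{|\eta|=a}\frac{f(\eta)}{q(\eta)}\frac{d\eta}{\zeta-\eta},&&(|\zeta|>a).
\end{align*}
Hence $f-qu$ on $\{|\zeta|<b\}$ and $qv$ on $\{|\zeta|>a\}$ fit together to form an entire function $\phi$. At infinity, $\phi e^{nH}=g^kv=O(|\zeta|^{kN-1})$. So $\phi e^{nH}\in\Pol(n)$, that is, $\phi\in\calH_n$.

The error $\1_Df-\phi$ equals $qu$ in $D$ and $-qv$ outside $D$. By \eqref{two} we have $|u|\le Ce^{-\alpha n}$ in $D$ and $|v|\le Ce^{-\alpha n}$ outside $D$. Therefore $\|\1_Df-\phi\|\le Ce^{-\alpha n}\|q\|\le Ce^{-\alpha n}$.
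\end{proof}

\section{Universality in the radial case}\label{sec3}

We now prove Theorems \ref{local} and \ref{main}. Take $r$ so small that $\overline D\subset S$, and that $W$ is radial on $\overline D$ with
\begin{equation}\label{comp}
\tfrac12\tau_0|\zeta|^{2\lambda}\le W(\zeta)\le2\tau_0|\zeta|^{2\lambda},\qquad\zeta\in\overline D.
\end{equation}
For $0<s\le r$, integrating only over $D(0;s)$ gives $m_{n,j}\ge(j+c+1)^{-1}s^{2(j+c+1)}e^{-2n\tau_0s^{2\lambda}}$. The terms of the series \eqref{phi} thus obey
\begin{equation}\label{term}
\frac{|t|^j}{m_{n,j}}\le\frac{j+c+1}{2^j}\,s^{-2c-2}e^{2n\tau_0s^{2\lambda}},\qquad|t|\le s^2/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $s>0$ so that the constant $h=4\tau_0s^{2\lambda}$ is less than $\frac12\tau_0r^{2\lambda}$. Then $h<W$ on $\partial D$. Put $\rho=s^2/(4r)$. For $|\eta|<\rho$, the function $\zeta\mapsto\Phi_n(\zeta\bar\eta)$ is holomorphic on $D(0;2r)$ and bounded there by $Ce^{nh/2}$, by \eqref{term}. So Lemma \ref{approx} shows that $F_\eta(\zeta)=\1_D(\zeta)\Phi_n(\zeta\bar\eta)$ satisfies
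$$\|F_\eta-\Pi F_\eta\|\le Ce^{-\alpha n},$$
where $\Pi$ is the orthogonal projection of $L^2(\mu_n)$ onto $\calH_n$.

The monomials are orthogonal in $L^2(D,\mu_n)$. Hence $\langle\1_Df,F_\eta\rangle=f(\eta)$ whenever $f$ is holomorphic near $\overline D$. Taking $f\in\calH_n$, we see that $\Pi F_\eta=\bfL_n(\cdot,\eta)$. Taking $f=\Phi_n(\,\cdot\,\bar\eta)$ at the point $\zeta$, we see that $\langle F_\eta,F_\zeta\rangle=\Phi_n(\zeta\bar\eta)$. Consequently, for $\zeta,\eta\in D(0;\rho)$,
$$\Phi_n(\zeta\bar\eta)-\bfL_n(\zeta,\eta)=\langle F_\eta,F_\zeta\rangle-\langle\Pi F_\eta,\Pi F_\zeta\rangle=\langle F_\eta-\Pi F_\eta,\,F_\zeta-\Pi F_\zeta\rangle.$$
The Cauchy--Schwarz inequality finishes the proof. All constants are locally uniform in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $L_n(z,w)=r_n^{2+2c}\,\bfL_n(r_nz,r_nw)$. By Theorem \ref{local}, uniformly on compact sets,
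$$L_n(z,w)=\sum_{j=0}^\infty\frac{(z\bar w)^j}{r_n^{-2(j+c+1)}m_{n,j}}+o(1).$$
By \eqref{comp} and dominated convergence,
$$r_n^{-2(j+c+1)}m_{n,j}=\int_{|z|<r/r_n}|z|^{2j+2c}e^{-nW(r_nz)}\,dA(z)\to m_j.$$
For fixed $T$ and $|z\bar w|\le T^2/2$, the bound \eqref{term} with $s=Tr_n$ shows that the $j$-th term of the series is at most $(j+c+1)2^{-j}T^{-2c-2}e^{2\tau_0T^{2\lambda}}$ in modulus. We may thus pass to the limit term by term, and \eqref{ml} gives
\begin{equation}\label{LL}
L_n\to L_0\quad\text{locally uniformly on }\C^2.
\end{equation}

The rest is routine and does not use symmetry. By \eqref{gauge}, the cocycle $\omega_n(z,w)=e^{in\im(H(r_nw)-H(r_nz))}$ satisfies
$$\omega_n(z,w)K_n(z,w)=L_n(z,w)\,|zw|^ce^{-nW(r_nz)/2-nW(r_nw)/2}.$$
Since $nW(r_nz)\to Q_0(z)$ locally uniformly, \eqref{conv} follows from \eqref{LL}.

Cocycles cancel in determinants, so the correlation functions $R_{n,k}=\det(K_n(z_i,z_j))_{i,j=1}^k$ converge to $\det(K(z_i,z_j))_{i,j=1}^k$ on $(\C^*)^k$. For a bounded set $B$, Hadamard's inequality gives $R_{n,k}\le C_B^k\prod_i|z_i|^{2c}$ on $B^k$. As $c>-1$, the convergence holds in $L^1_{\mathrm{loc}}$. The same bound lets us pass to the limit in the Laplace functionals
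$$\bfE_n\prod_j(1-\varphi(z_j))=\sum_{k\ge0}\frac{(-1)^k}{k!}\int\varphi^{\otimes k}R_{n,k}\,dA^{\otimes k},\qquad\varphi\in C_c(\C),\ 0\le\varphi<1.$$
Finally, $K$ is the kernel of a locally trace class orthogonal projection in $L^2(dA)$. By the Macchi--Soshnikov theorem \cite[Theorem 3]{So}, such a kernel defines a unique determinantal point field. Convergence of the Laplace functionals means convergence in law to this field.
\end{proof}

\section{The central limit theorem}\label{sec4}

In this section we prove Theorem \ref{clt}. We compare $Q$ with the model potential $Q^\sharp=|\zeta|^{2\lambda}$ on $\C$, whose droplet is a disk about $0$. Objects belonging to $Q^\sharp$ carry the symbol $\sharp$. We indicate the charge by a subscript when needed, and write $\sd$ for the standard deviation.

Varying the charge is the method of \cite{AKS}; we apply it to the variance rather than the mean. The bound for Lipschitz statistics below is known for ensembles on the line \cite{BD,P}. It is used in \cite{CGX} to discard the regular part of a logarithmic test function, as we do here.

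\begin{lem}\label{var}
Uniformly for $c$ in compact subsets of $(-1,\infty)$,
$$\Var_{n,c}(\tr_n\ell)=\frac{\log n}{4\lambda}+O(\sqrt{\log n}).$$
\end{lem}

\begin{proof}
All estimates below are locally uniform in $c$. For the model, \eqref{mom} with $\tau_0=n$ gives
$$Z_n^\sharp=n!\prod_{j=1}^n\lambda^{-1}n^{-(j+c)/\lambda}\,\Gamma\big(\tfrac{j+c}\lambda\big).$$
Since $(\log\Gamma)''(x)=1/x+O(1/x^2)$, it follows that
\begin{equation}\label{model}
\Var^\sharp(\tr_n\ell)=\frac14\,\partial_c^2\log Z_n^\sharp=\frac1{4\lambda^2}\sum_{j=1}^n(\log\Gamma)''\big(\tfrac{j+c}\lambda\big)=\frac{\log n}{4\lambda}+O(1).
\end{equation}
So it suffices to show that $\sd(\tr_n\ell)=\sd^\sharp(\tr_n\ell)+O(1)$.

Apply Theorem \ref{local} to $Q$ and $Q^\sharp$ with the same small $r$. The function $\Phi_n$ is the same for both. By \eqref{gauge}, there is thus $\rho>0$ such that
\begin{equation}\label{close}
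\big||\bfK_n(\zeta,\eta)|-|\bfK_n^\sharp(\zeta,\eta)|\big|\le Ce^{-\alpha n}|\zeta\eta|^c,\qquad\zeta,\eta\in D(0;\rho).
\end{equation}
Split $\ell=\ell_1+\ell_2$, where $\ell_2=\log\max(|\zeta|,\rho)$ is Lipschitz and $\ell_1$ vanishes outside $D(0;\rho)$. We use the usual formulas for a projection kernel,
\begin{align}
\Var(\tr_nf)&=\int|f(\zeta)|^2\bfK_n(\zeta,\zeta)\,dA-\iint f(\zeta)\overline{f(\eta)}\,|\bfK_n(\zeta,\eta)|^2\,dA^{\otimes2}\label{v1}\\
&=\frac12\iint|f(\zeta)-f(\eta)|^2|\bfK_n(\zeta,\eta)|^2\,dA^{\otimes2}.\label{v2}
\end{align}

First consider $\ell_1$. Both $\bfK_n$ and $\bfK_n^\sharp$ have norm $\sqrt n$ in $L^2(dA^{\otimes2})$. Hence \eqref{close}, \eqref{v1} and the Cauchy--Schwarz inequality give
$$|\Var(\tr_n\ell_1)-\Var^\sharp(\tr_n\ell_1)|\le C\sqrt n\,e^{-\alpha n}\int\ell_1^2\,|\zeta|^{2c}\,dA\to0.$$

Next consider $\ell_2$. Let $\phi_j=p_je^{-nH}$, with $\deg p_j=j<n$, be an orthonormal basis of $\calH_n$. Note that $\zeta\phi_j\in\calH_n$ for $j<n-1$. By \eqref{v2}, and then \eqref{v1} with $f(\zeta)=\zeta$,
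$$\rho^2\Var(\tr_n\ell_2)\le\Var\Big(\sum_j\zeta_j\Big)=\sum_{j<n}\dist(\zeta\phi_j,\calH_n)^2\le\|\zeta\phi_{n-1}\|^2.$$
For $Q$ the right hand side is at most $\max_\Sigma|\zeta|^2$. For $Q^\sharp$ it equals $n^{-1/\lambda}\Gamma(\frac{n+c+1}\lambda)/\Gamma(\frac{n+c}\lambda)$, which is also bounded. By the triangle inequality,
\[\sd(\tr_n\ell)=\sd(\tr_n\ell_1)+O(1)=\sd^\sharp(\tr_n\ell_1)+O(1)=\sd^\sharp(\tr_n\ell)+O(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $G_n(t)=\log\bfE_ne^{tX_n}$, so that $G_n(0)=G_n'(0)=0$. Weighting the law \eqref{law} by $e^{tX_n}$ replaces the charge $c$ by $c+t/\sqrt{\log n}$. Hence, by Lemma \ref{var},
$$G_n''(t)=\frac4{\log n}\Var_{n,\,c+t/\sqrt{\log n}}(\tr_n\ell)\to\frac1\lambda,$$
locally uniformly in $t\in\R$. Thus $\bfE_ne^{tX_n}\to e^{t^2/(2\lambda)}$ for every real $t$, which proves the theorem.
\end{proof}

\section{Singularities without symmetry}\label{sec5}

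We finally prove Theorem \ref{general}. By the last part of the proof of Theorem \ref{main}, we only have to establish \eqref{LL}.

The function $L_n$ is the reproducing kernel of the space $\tilde\calH_n=\{\phi(r_n\,\cdot);\ \phi\in\calH_n\}$ with respect to the measure $d\tilde\mu_n=|z|^{2c}e^{-nW(r_nz)}dA$. We have $d\tilde\mu_n/d\mu_0\to1$ locally uniformly. So Cauchy's formula, averaged over an annulus, gives for each fixed $T$
\begin{equation}\label{eval}
\sup_{D(0;T)}|\phi|^2\le C_T\int_{D(0;2T)}|\phi|^2\,d\tilde\mu_n,\qquad\phi\text{ entire}.
\end{equation}
In particular the $L_n$ are locally uniformly bounded. By Montel's theorem, it suffices to show that a locally uniform limit $L$ of a subsequence equals $L_0$.

Fix $w$. The norms $\|L_n(\cdot,w)\|^2_{L^2(\tilde\mu_n)}=L_n(w,w)$ are bounded, so $L(\cdot,w)\in L^2_a(\mu_0)$ by Fatou's lemma. It remains to prove that
\begin{equation}\label{repr}
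f(w)=\int_\C f(z)\overline{L(z,w)}\,d\mu_0(z),\qquad f\in L^2_a(\mu_0).
\end{equation}

Suppose first that $|f|^2\le Ce^{\theta Q_0}$ for some $\theta<1$. Choose $\theta'\in(\theta,1)$, and then $D=D(0;r)$ so small that $\overline D\subset S$ and $W\ge\theta'Q_0$ on $\overline D$. Put $D_n=D(0;r/r_n)$. Lemma \ref{approx}, applied to $f(\zeta/r_n)$ with $h=\theta Q_0$, yields $\phi_n\in\tilde\calH_n$ such that
$$\|\phi_n-\1_{D_n}f\|_{L^2(\tilde\mu_n)}\le Cr_n^{-1-c}e^{-\alpha n}\to0.$$
By \eqref{eval} and the reproducing property,
$$f(w)=\lim\phi_n(w)=\lim\int_{D_n}f(z)\overline{L_n(z,w)}\,d\tilde\mu_n(z).$$
On $D_n$ we have $|f|^2d\tilde\mu_n\le C|z|^{2c}e^{-(\theta'-\theta)Q_0}dA$. By the Cauchy--Schwarz inequality, the contribution of $\{|z|>T\}$ to the last integral is therefore small for large $T$, uniformly in $n$. This gives \eqref{repr} for such $f$.

Now let $f\in L^2_a(\mu_0)$ be arbitrary. The mean value inequality on unit disks gives $|f(z)|^2\le e^{(1+o(1))Q_0(z)}$ as $z\to\infty$. So the previous case applies to $f_t(z)=f(tz)$ for $0<t<1$, with any $\theta\in(t^{2\lambda},1)$. A change of variables shows that $\|f_t\|_{L^2(\mu_0)}\le t^{-1-c}\|f\|_{L^2(\mu_0)}$. Since $f_t\to f$ pointwise as $t\to1$, it follows that $f_t\to f$ weakly in $L^2_a(\mu_0)$. Hence \eqref{repr} holds for $f$, and Theorem \ref{general} is proved. q.e.d.

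\begin{rem}
The general setting of \cite{AKS} allows an extra term $-u/n$ in $V_n$. Suppose that $u$ is continuous, $u(0)=0$ and $u\le C\log(2+|\zeta|)$. Then Lemma \ref{approx} and Theorem \ref{general} keep their proofs, once the factor $e^u$ is included in $\mu_n$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHM} Ameur, Y., Hedenmalm, H., Makarov, N., \textit{Fluctuations of eigenvalues of random normal matrices}, Duke Math. J. \textbf{159} (2011), 31--81.

\bibitem{AKS} Ameur, Y., Kang, N.-G., Seo, S.-M., \textit{The random normal matrix model: insertion of a point charge}, arXiv:1804.08587.

\bibitem{AS} Ameur, Y., Seo, S.-M., \textit{Microscopic densities and Fock-Sobolev spaces}, arXiv:1610.10052.

\bibitem{B1} Berman, R. J., \textit{Determinantal point processes and fermions on complex manifolds: bulk universality}, arXiv:0811.3341.

\bibitem{B2} Berman, R. J., \textit{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, arXiv:1106.4902.

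\bibitem{BDHK} Bourgade, P., Dubach, G., Hartung, L., Keles, A., \textit{Fisher-Hartwig asymptotics for non-Hermitian random matrices}, arXiv:2512.09123.

\bibitem{BD} Breuer, J., Duits, M., \textit{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, arXiv:1301.2061.

\bibitem{CGX} Chafa\"i, D., Garc\'ia-Zelada, D., Xu, Y. Y., \textit{Singular central limit theorems for the spherical ensemble and beyond}, arXiv:2606.00330.

\bibitem{CW} Cronvall, J., Wennman, A., \textit{A direct approach to soft and hard edge universality for random normal matrices}, arXiv:2511.18628.

\bibitem{HW} Hedenmalm, H., Wennman, A., \textit{Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. \textbf{227} (2021), 309--406.

\bibitem{MS} Marinescu, G., Savale, N., \textit{Bochner Laplacian and Bergman kernel expansion of semi-positive line bundles on a Riemann surface}, arXiv:1811.00992.

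\bibitem{P} Pastur, L., \textit{Limiting laws of linear eigenvalue statistics for unitary invariant matrix models}, arXiv:math/0608719.

\bibitem{PV} Pritsker, I. E., Varga, R. S., \textit{Weighted polynomial approximation in the complex plane}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 38--44.

\bibitem{ST} Saff, E. B., Totik, V., \textit{Logarithmic potentials with external fields}, Springer 1997.

\bibitem{So} Soshnikov, A., \textit{Determinantal random point fields}, Russian Math. Surveys \textbf{55} (2000), 923--975.

\bibitem{T} Tian, G., \textit{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Wa} Walsh, J. L., \textit{Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc. Colloq. Publ. \textbf{20}, 1935.

\bibitem{WW} Webb, C., Wong, M. D., \textit{On the moments of the characteristic polynomial of a Ginibre random matrix}, arXiv:1704.04102.

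\end{thebibliography}

\end{document}
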